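\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\eps}{\varepsilon}

\title[Schur's bound with few generators]{Schur's bound for commuting matrix algebras with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\F$ be a field. By Schur's theorem, a commutative subalgebra of $M_n(\F)$ has dimension at most $n^2/4+1$. We prove that a maximal commutative subalgebra generated by $o(n^2)$ elements has dimension at most
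\[
 \Bigl(\frac1{16}+o(1)\Bigr)n^2 .
\]
The constant is optimal, and $n/2+2$ generators suffice to reach it. Without maximality we obtain the constant $3/2-\sqrt2<1/11$. We also show that the passage from nearly linear to nearly quadratic dimension takes place when the number of generators has order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field. We write $f(m,n)$ for the largest dimension of a commutative unital subalgebra of $M_n(\F)$ generated by $m$ elements.

When $m$ is unrestricted, the answer is the theorem of Schur \cite{Schur} and Jacobson \cite{Jacobson},
\begin{equation}\label{eq:schur}
 f(m,n)\leq\lfloor n^2/4\rfloor+1,
\end{equation}
and the extremal algebras need about $n^2/4$ generators. At the other end, $f(2,n)=n$ by Motzkin--Taussky \cite{MT} and Gerstenhaber \cite{Gerstenhaber}. Bernstein \cite{Bernstein} obtained the bound $n^{2-2^{1-m}}$. Answering a question of Bergman \cite{Bergman}, Li, Luo, Song, and Zeng \cite{LLSZ} proved
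\begin{equation}\label{eq:linear}
 f(m,n)\leq(2^m-1)(n-1)+1 .
\end{equation}
Luo, Song, and Zeng \cite{LSZ} lowered the coefficient to $\Gamma(m)/\Gamma((m+1)/2)^2$, which for large $m$ is optimal up to a factor tending to two. All these estimates stop improving on Formula \eqref{eq:schur} once $m$ is somewhat larger than $\log_2n$.

This paper concerns the range in between. Recall that a commutative subalgebra of $M_n(\F)$ is \emph{maximal commutative} exactly when it is its own centralizer. For these algebras, we find the constant that replaces Schur's $1/4$ as soon as the number of generators is $o(n^2)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $\delta>0$ and $n_0$, independent of $\F$, with the following property. If $n\geq n_0$ and $R\subseteq M_n(\F)$ is a maximal commutative subalgebra generated by at most $\delta n^2$ elements, then
\begin{equation}\label{eq:main}
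 \dim_\F R\leq\Bigl(\frac1{16}+\eps\Bigr)n^2 .
\end{equation}
Conversely, $M_n(\F)$ has a maximal commutative subalgebra of dimension $n^2/16-O(n^{3/2})$ generated by at most $n/2+2$ elements.
\end{theorem}

Thus the largest dimension is $(1/16+o(1))n^2$ throughout the range $n/2+2\leq m=o(n^2)$.

\subsection{Schur blocks}
Let $V=\F^n$, and let $D\subseteq K\subseteq V$ be subspaces with $\dim V/K=a\geq1$ and $\dim D=b\geq1$. We call the space $\Hom_\F(V/K,D)\subseteq\End_\F(V)$ a \emph{Schur block of type $(a,b)$}. Its products are all zero. Hence a commutative algebra containing a block of type $(a,b)$ exists precisely when $a+b\leq n$. With few generators, this condition changes shape.

\begin{theorem}\label{thm:block}
For every $\eps>0$ there are $\delta>0$ and $n_0$, independent of $\F$, with the following property. If $n\geq n_0$, and a commutative subalgebra of $M_n(\F)$ generated by at most $\delta n^2$ elements contains a Schur block of type $(a,b)$, then
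\begin{equation}\label{eq:block}
 \sqrt a+\sqrt b\leq(1+\eps)\sqrt n .
\end{equation}
Conversely, if $a$ and $b$ are squares and $\sqrt a+\sqrt b=\sqrt n$, then such an algebra exists with at most $n/2$ generators.
\end{theorem}

For example, a square block of side $(1/4-o(1))n$ can be reached with a linear number of generators, while one of side $(1/4+\eps)n$ requires a quadratic number.

\subsection{Arbitrary commutative subalgebras}
Enlarging an algebra to a maximal commutative one may add many generators, so Theorem~\ref{thm:main} does not bound $f(m,n)$. We treat $f(m,n)$ by a different argument, with a weaker constant.

\begin{theorem}\label{thm:general}
If $n\to\infty$ and $m=o(n^2)$, then
\begin{equation}\label{eq:general}
 f(m,n)\leq\Bigl(\frac32-\sqrt2+o(1)\Bigr)n^2 .
\end{equation}
Moreover, for all $m,n\geq1$ and every real $\sigma>1$,
\begin{equation}\label{eq:zeta}
 f(m,n)\leq\zeta(\sigma)^{m/(\sigma+1)}\,n^{2\sigma/(\sigma+1)},
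\end{equation}
where $\zeta$ is the Riemann zeta function.
\end{theorem}

\begin{corollary}\label{cor:range}
Let $n\to\infty$ and $m=m(n)\geq1$.
\begin{enumerate}
\item $f(m,n)=n^{1+o(1)}$ if and only if $m=o(\log n)$.
\item $f(m,n)=n^{2-o(1)}$ if and only if $m/\log n\to\infty$.
\item If $k\geq2$ is a fixed integer and $kn^{2/k}/4\leq m=o(n^{2/(k-1)})$, then
\[
 4^{-k}-o(1)\leq f(m,n)/n^2\leq2^{-k}+o(1).
\]
\end{enumerate}
\end{corollary}

These results do not determine the best linear coefficient for a fixed $m\geq3$, which is the question left open in \cite{LSZ}. Nor do they decide whether $1/16$ is the correct constant in Formula \eqref{eq:general}.

\subsection{Outline of the proof}
From \cite{LSZ} we take the canonical filtration of a commutative algebra and the bound on its regularized rank. These give two ideals with zero product, which cut $V$ into a top, a middle, and a bottom layer. By maximality, the algebra contains a Schur block from the top to the bottom. Since there are few generators, almost all of that block consists of sums of products passing through the middle.

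The main step, Theorem~\ref{thm:three}, shows that the middle layer then has dimension at least about $2\sqrt{ab}$. To prove it, we form the Koszul complex on finitely many generic elements, and take the first degree in which the top layer has many cycles. Below that degree the differential is almost injective on the top. Differentiating the cycles shows that, from that degree on, it is almost surjective onto the bottom, provided that the exterior algebra is replaced by a suitable ideal. A tensor product of the two complexes has both properties at once, and counting dimensions finishes the argument.

Koszul complexes were used to bound tensor ranks by Landsberg and Ottaviani \cite{LO}, extending Strassen's commutator method \cite{Strassen}. Differentiating the kernel of a generic matrix is the idea behind Flanders' lemma \cite{Flanders}. Bounding an algebra through the top and socle of its module is a standard device; see Gustafson \cite{Gustafson}.

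All algebras are unital and all vector spaces are finite-dimensional, apart from polynomial rings. Extending the ground field preserves dimensions, generating sets, and the property of being self-centralizing. We do so whenever convenient.

\section{Weights and annihilating ideals}\label{sec:weights}

\subsection{The canonical filtration}
We use the following form of \cite[Theorem 1.2 and Propositions 4.1, 4.3]{LSZ}.

\begin{theorem}[Luo--Song--Zeng]\label{thm:lsz}
Let $\F$ be infinite, and let $R\subseteq M_n(\F)$ be a commutative subalgebra. There is a chain of subspaces $0=R_0<R_1<\cdots<R_s=R$ such that, with $b_i=\dim R_i/R_{i-1}$,
\[
 R_iR_{s-i}=0\quad(0\leq i\leq s),\qquad
 \sum_{i=1}^s\sqrt{b_ib_{s+1-i}}\leq n,
\]
and the ratios $b_{s+1-i}/b_i$ increase with $i$.
\end{theorem}

Here $R_i$ is the space $U_i$ of \cite{LSZ}, and the vanishing of the products is the identity $U_i=W_{s-i}^\perp$ proved there. Put $\theta_i=\sqrt{b_{s+1-i}/b_i}$. These numbers increase, and $\theta_i\theta_{s+1-i}=1$. Therefore
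\begin{equation}\label{eq:weights}
 \sum_ib_i\theta_i\leq n,\qquad
 R_iR_j=0\quad\text{whenever }\theta_i\theta_j<1 .
\end{equation}

\begin{lemma}\label{lem:ideals}
Let $\F$ be infinite, let $R\subseteq M_n(\F)$ be commutative and generated by $m$ elements, and let $\eps\geq1/n$. There are ideals $H\subseteq I$ of $R$ with
\[
 IH=0,\qquad\dim R/H\leq\eps n^2,\qquad
 \dim R/I^2\leq\eps^{-1}+\eps^{-2}m .
\]
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the $R_i$ with $\theta_i\leq\eps n$, and $H$ the ideal generated by those with $\theta_i<1/(\eps n)$. Then $H\subseteq I$. Formula \eqref{eq:weights} gives $IH=0$, $\dim R/H\leq\eps n^2$, and $q:=\dim R/I\leq1/\eps$.

If $q=0$, there is nothing more to prove. Otherwise, consider the inverse image of $I$ in the polynomial ring in $m$ variables. Each minimal generator of its initial ideal is a variable times one of the $q$ standard monomials. So $I$ has at most $qm$ generators, and $\dim I/I^2\leq q^2m$.
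\end{proof}

\subsection{Weights on monomials}
Write $R=P/Q$ with $P=\F[x_1,\cdots,x_m]$, and fix a monomial order. Let $\Sigma$ be the set of standard monomials of $Q$. It is closed under taking divisors, and its image is a basis of $R$. Let $\tau(w)$ denote the number of monomials dividing $w$.

\begin{lemma}\label{lem:monomials}
Let $\F$ be infinite, and let $R\subseteq M_n(\F)$ be as above. There is a function $\theta:\Sigma\to(0,\infty)$ such that
\begin{equation}\label{eq:monomials}
 \sum_{w\in\Sigma}\theta(w)\leq n,\qquad
 \theta(u)\theta(v)\geq1\quad\text{whenever }uv\in\Sigma .
\end{equation}
In particular,
\begin{equation}\label{eq:divisors}
 \sum_{w\in\Sigma}\tau(w)\leq n^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_i\subseteq P$ be the inverse image of $R_i$. Exactly $b_i$ monomials occur as leading monomials in $P_i$ but not in $P_{i-1}$. They belong to $\Sigma$, and we give them the weight $\theta_i$. This assigns a weight to every element of $\Sigma$, and the total is at most $n$.

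Suppose $u$ and $v$ have weights $\theta_i$ and $\theta_j$ with $\theta_i\theta_j<1$. Then $uv$ is the leading monomial of an element of $P_iP_j\subseteq Q$, so $uv\notin\Sigma$.

Finally, the left side of Formula \eqref{eq:divisors} counts the pairs $(u,v)$ with $uv\in\Sigma$. Their number is at most $\sum_{u,v}\theta(u)\theta(v)\leq n^2$.
\end{proof}

\section{The middle layer of a three-step module}\label{sec:koszul}

Let $U$ be a vector space. A \emph{three-step module} over $U$ consists of spaces $C,N,D$ and bilinear maps $U\times C\to N$ and $U\times N\to D$ such that
\[
 y(y'c)=y'(yc)\qquad(y,y'\in U,\ c\in C).
\]
We let $U$ act on $D$ by zero. Write $L\subseteq\Hom(C,D)$ for the span of the products $yy'$, and call $\codim L$ the \emph{defect}. We put
\[
 a=\dim C,\qquad h=\dim N,\qquad b=\dim D .
\]

\begin{theorem}\label{thm:three}
Fix $\kappa>0$. Consider a sequence of three-step modules over arbitrary fields, together with integers $n\to\infty$, such that $\kappa n\leq a,b\leq n$, $h\leq n$, and the defect is $o(n^2)$. Then
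\begin{equation}\label{eq:three}
 h\geq2\sqrt{ab}-o(n).
\end{equation}
\end{theorem}

No restriction is placed on $\dim U$. The proof occupies the rest of this section.

\subsection{Two lemmas of linear algebra}
For subspaces $L'\subseteq\Hom(C,D)$ and $Z\subseteq C\otimes W$, let $L'Z\subseteq D\otimes W$ be the span of the vectors $(\varphi\otimes1)z$ with $\varphi\in L'$ and $z\in Z$.

\begin{lemma}\label{lem:filling}
Let the ground field be infinite, and let $r=\dim W\geq1$ and $s\geq1$. Suppose that $\dim(1\otimes u)(Z)\geq rs$ for every nonzero $u\in W^*$. Then
\[
 \dim\frac{D\otimes W}{L'Z}\leq\frac{\codim L'}{s}.
\]
\end{lemma}

\begin{proof}
View the elements of $Z$ as maps $W^*\to C$. We first choose $z_1,\cdots,z_s\in Z$ that are injective and whose images form a direct sum. Suppose $l<s$ of them have been chosen, and let $C_0$ be the sum of their images. Take $z\in Z$ for which the induced map $\bar z:W^*\to C/C_0$ has the largest rank. By the Flanders--Atkinson lemma \cite[Lemma 2.1]{LSZ}, every element of $Z$ sends $\ker\bar z$ into the image of $\bar z$. A nonzero $u\in\ker\bar z$ would thus satisfy
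\[
 \dim(1\otimes u)(Z)\leq rl+r-1<rs .
\]
Hence $\bar z$ is injective, and we take $z_{l+1}=z$.

It follows that the map
\[
 \Hom(C,D)\longrightarrow(D\otimes W)^s,\qquad
 \varphi\longmapsto\bigl((\varphi\otimes1)z_l\bigr)_{l=1}^s,
\]
is surjective. It carries $L'$ into $(L'Z)^s$. Comparing codimensions proves the lemma.
\end{proof}

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra on $\gamma_1,\cdots,\gamma_t$, and put $\lambda_j=\binom tj$. The next lemma is the local LYM inequality for exterior algebras; compare \cite{SW}.

\begin{lemma}\label{lem:shadow}
For every subspace $W\subseteq\Lambda^j$, one has $(j+1)\dim\Lambda^1W\geq(t-j)\dim W$.
\end{lemma}

\begin{proof}
Use the lexicographic order. If $\gamma_S$ is the leading monomial of $e\in W$ and $i\notin S$, then $\gamma_{S\cup\{i\}}$ is the leading monomial of $\gamma_ie$. Each $j$-set lies in $t-j$ sets of size $j+1$, and each of those contains $j+1$ sets of size $j$. Now count the incidences.
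\end{proof}

\subsection{The generic Koszul differential}
To prove Theorem~\ref{thm:three}, we may pass to a subsequence and assume that
\[
 a/n\to\alpha,\qquad b/n\to\beta,\qquad h/n\to\eta .
\]
Then $\alpha,\beta\geq\kappa$ and $\eta\leq1$, and we must show that $\eta\geq2\sqrt{\alpha\beta}$.

Fix $t\geq1$. Until Formula \eqref{eq:count}, all error terms refer to $n\to\infty$ with $t$ fixed. Choose a basis $(u_l)$ of $U$, and extend scalars from the ground field $\F$ to the rational function field $\K=\F(\xi_{il})$, where $1\leq i\leq t$. We keep the same names for the extended spaces, and take $\Lambda$ over $\K$. Set
\[
 x_i=\sum_l\xi_{il}u_l\in U,\qquad d=\sum_{i=1}^tx_i\otimes\gamma_i .
\]
The operator $d$ acts on $(C\oplus N\oplus D)\otimes\Lambda$ and commutes with the action of $U$. Let $Z_j$ be its kernel on $C\otimes\Lambda^j$.

For each $j$ and $r$, let $z(j,r)$ be the largest dimension of $Z_j\cap(C\otimes W)$, where $W$ ranges over the $r$-dimensional $\K$-subspaces of $\Lambda^j$. After passing to a further subsequence, all the quotients $z(j,r)/n$ converge. Some limit is positive, because $Z_t=C\otimes\Lambda^t$. Let $p$ be the least $j$ for which a limit is positive, and let $r$ be least for this $p$. Choose $W\subseteq\Lambda^p$ attaining $z(p,r)$, and put
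\[
 Z=Z_p\cap(C\otimes W),\qquad
 W_j=\Lambda^{j-p}W,\qquad w_j=\dim W_j .
\]
Thus $W_\bullet=\bigoplus_jW_j$ is the ideal generated by $W$, and $W_j=0$ for $j<p$. Passing to a subsequence once more, we may assume that the $w_j$ do not depend on $n$.

By the choice of $p$,
\begin{equation}\label{eq:injective}
 \rank\bigl(d:C\otimes\Lambda^j\to N\otimes\Lambda^{j+1}\bigr)=a\lambda_j-o(n)
 \qquad(j<p).
\end{equation}
The complementary statement for the bottom layer is the heart of the proof.

\begin{lemma}\label{lem:surjective}
For every $j\geq p$,
\begin{equation}\label{eq:surjective}
 \rank\bigl(d:N\otimes W_j\to D\otimes W_{j+1}\bigr)=bw_{j+1}-o(n).
\end{equation}
\end{lemma}

\begin{proof}
For $y=\sum_ly_lu_l\in U$ and $1\leq i\leq t$, consider the derivation
\[
 \partial_{i,y}=\sum_ly_l\frac{\partial}{\partial\xi_{il}}
\]
of $\K$. It acts on our spaces by differentiating coordinates with respect to bases defined over $\F$. By the Leibniz rule, the class of $\partial_{i,y}e$ in $\Lambda^p/W$ depends $\K$-linearly on $e\in W$. It also depends $\K$-linearly on $y$. Therefore
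\[
 U'=\{y\in U:\partial_{i,y}W\subseteq W\text{ for all }i\}
\]
is the kernel of a linear map $U\to\Hom_\K(W,\Lambda^p/W)^t$. Its codimension $q$ is at most $t4^t$.

Let $L'\subseteq L$ be spanned by the products $y'y$ with $y'\in U$ and $y\in U'$. Since the products are symmetric, $L/L'$ is spanned by products from a complement of $U'$. Hence $\dim L/L'\leq q^2$, and $\codim L'=o(n^2)$.

Take $z\in Z$ and $y\in U'$. Differentiating the equation $dz=0$ gives
\[
 (y\otimes\gamma_i)z=-d(\partial_{i,y}z),\qquad
 \partial_{i,y}z\in C\otimes W .
\]
Apply any $y'\in U$ to both sides. This yields
\[
 (y'y\otimes\gamma_i)z=-d(y'\partial_{i,y}z)\in d(N\otimes W).
\]
Multiplication by an exterior monomial commutes with $d$ up to sign. Consequently, for every monomial $\gamma\in\Lambda^{j+1-p}$,
\begin{equation}\label{eq:contained}
 (1\otimes\gamma)(L'Z)\subseteq d(N\otimes W_j).
\end{equation}

For a nonzero $u\in W^*$, the kernel of $1\otimes u$ on $Z$ is $Z_p\cap(C\otimes\ker u)$. Hence
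\[
 \dim(1\otimes u)(Z)\geq z(p,r)-z(p,r-1).
\]
By the choice of $r$, the right side divided by $n$ has a positive limit. Lemma~\ref{lem:filling} therefore applies with $s$ proportional to $n$. It shows that $L'Z$ has codimension $o(n)$ in $D\otimes W$. The space $D\otimes W_{j+1}$ is the sum of at most $2^t$ spaces $(1\otimes\gamma)(D\otimes W)$, so Formula \eqref{eq:surjective} follows from Formula \eqref{eq:contained}.
\end{proof}

\subsection{A tensor product of the two complexes}
Formula \eqref{eq:injective} concerns $\Lambda$, whereas Formula \eqref{eq:surjective} concerns the ideal $W_\bullet$. We combine them on the graded space $E=\Lambda\otimes W_\bullet$. Let $\epsilon$ act on $\Lambda^k$ by $(-1)^k$. The operators
\[
 g_i=\gamma_i\otimes1+\epsilon\otimes\gamma_i
\]
on $E$ anticommute and have square zero. Thus $\Delta=\sum_ix_i\otimes g_i$ defines a complex
\begin{equation}\label{eq:complex}
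 C\otimes E_{2p-1}\longrightarrow N\otimes E_{2p}
 \longrightarrow D\otimes E_{2p+1}.
\end{equation}
Put
\[
 e_-=\sum_{k=1}^p\lambda_{k-1}w_{2p-k},\qquad
 e=\sum_{k=0}^p\lambda_kw_{2p-k},\qquad
 e_+=\sum_{k=0}^p\lambda_kw_{2p-k+1}.
\]
Note that $e=\dim E_{2p}$.

With respect to the degree in $W_\bullet$, the first map in Formula \eqref{eq:complex} is block triangular. Its diagonal blocks are direct sums of the maps in Formula \eqref{eq:injective}, so its rank is at least $ae_--o(n)$. With respect to the degree in $\Lambda$, the second map is block triangular. Up to sign, its diagonal blocks are direct sums of the maps in Formula \eqref{eq:surjective}, so its rank is at least $be_+-o(n)$.

The two ranks add up to at most $he$. Dividing by $n$ and taking the limit, we obtain
\begin{equation}\label{eq:count}
 \eta e\geq\alpha e_-+\beta e_+\geq2\sqrt{\alpha\beta}\,\sqrt{e_-e_+}.
\end{equation}

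The numbers $\alpha,\beta,\eta$ do not depend on $t$. Theorem~\ref{thm:three} is therefore a consequence of the next lemma, in which $p$ and the $w_j$ are the integers constructed above for each $t$.

\begin{lemma}\label{lem:numerical}
As $t\to\infty$, one has $\sqrt{e_-e_+}\geq(1-o(1))e$.
\end{lemma}

\begin{proof}
The rank in Formula \eqref{eq:injective} is at most $h\lambda_{j+1}$, and that in Formula \eqref{eq:surjective} is at most $hw_j$. Together with Lemma~\ref{lem:shadow}, this gives
\begin{equation}\label{eq:growth}
 \kappa\lambda_{p-1}\leq\lambda_p,\qquad
 \frac{t-j}{j+1}\,w_j\leq w_{j+1}\leq\frac{w_j}{\kappa}\quad(j\geq p),
\end{equation}
where $\lambda_{-1}=0$. Taking $j=p$, we find $\kappa p\leq t-p+1$ and $\kappa(t-p)\leq p+1$. Hence both $p$ and $t-p$ tend to infinity with $t$.

Write $v_k=\lambda_kw_{2p-k}$, so that $e=\sum_{k=0}^pv_k$. We show that the two ends of this sum are negligible. For a fixed $s\geq0$, the lower bound on $w_{j+1}$ in Formula \eqref{eq:growth} gives
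\[
 v_{p-s-1}\geq\frac{(p-s)(t-p-s)}{(t-p+s+1)(p+s+1)}\,v_{p-s}
 =(1-o(1))v_{p-s}.
\]
Thus $v_{p-s}\geq(1-o(1))v_p$ for every fixed $s$, and so $v_p=o(e)$. For a fixed $k\geq0$, the upper bound gives
\[
 v_k\leq\frac{k+1}{\kappa(t-k)}\,v_{k+1}=o(e).
\]

Now observe that
\[
 e_-=\sum_{k=1}^p\frac{k}{t-k+1}\,v_k,\qquad
 e_+\geq\sum_{k=0}^{p-1}\frac{t-k}{k+1}\,v_k .
\]
Fix $k_0\geq1$. Once $t-p\geq k_0$, the Cauchy--Schwarz inequality yields
\[
 \sqrt{e_-e_+}\geq\sum_{k=k_0}^{p-1}
 \sqrt{\frac{k(t-k)}{(k+1)(t-k+1)}}\;v_k
 \geq\frac{k_0}{k_0+1}\,(1-o(1))e .
\]
Since $k_0$ is arbitrary, the lemma follows.
\end{proof}

\section{Schur blocks and maximal commutative subalgebras}\label{sec:upper}

\subsection{Passing to three steps}
The following lemma applies Theorem~\ref{thm:three} to modules that need not be graded.

\begin{lemma}\label{lem:reduction}
Let $R\subseteq\End_\F(V)$ be commutative, and let $I$ be an ideal of $R$. Suppose that subspaces $D\subseteq V_0\subseteq V_1\subseteq K\subseteq V$ satisfy
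\[
 IV\subseteq V_1,\qquad IV_0=0,\qquad\Hom_\F(V/K,D)\subseteq R .
\]
Then there is a three-step module with
\[
 a=\dim V/K,\qquad h=\dim V_1/V_0,\qquad b=\dim D,
\]
whose defect is at most $\dim R/I^2$.
\end{lemma}

\begin{proof}
Take $U=I$ and $N=V_1/V_0$. Choose a complement $C$ to $K$ and a linear projection $\pi:V\to D$. Let $y\in I$ act by
\[
 c\longmapsto yc+V_0,\qquad v+V_0\longmapsto\pi(yv).
\]
The composite of the actions of $y$ and $y'$ is $c\mapsto\pi(y'yc)$, which is symmetric in $y$ and $y'$. The map $R\to\Hom(C,D)$, $\varphi\mapsto\pi\varphi|_C$, is surjective because $R$ contains the block. It sends $I^2$ onto $L$.
\end{proof}

\begin{proof}[Proof of Formula \eqref{eq:block}]
Suppose the assertion fails for some $\eps>0$. Then there is a sequence of algebras $R$ with $n\to\infty$ and $m=o(n^2)$ generators, containing blocks $\Hom_\F(V/K,D)$ with $\sqrt a+\sqrt b>(1+\eps)\sqrt n$. Since $a,b\leq n$, we have $a,b\geq\eps^2n$.

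An element $\varphi\in R$ commutes with every rank-one map in the block. It therefore acts on $D$ and on $V/K$ by one and the same scalar $\chi(\varphi)$. The ideal $I=\ker\chi$ satisfies $IV\subseteq K$, $ID=0$, and $\dim R/I^2\leq m+1$. Apply Lemma~\ref{lem:reduction} with $V_0=D$ and $V_1=K$. Theorem~\ref{thm:three} gives
\[
 n=a+h+b\geq(\sqrt a+\sqrt b)^2-o(n),
\]
a contradiction.
\end{proof}

\subsection{The dimension bound}
An algebra may be much larger than any Schur block it contains. The ideals of Lemma~\ref{lem:ideals} show that this excess has to be paid for outside the middle layer.

\begin{proof}[Proof of Formula \eqref{eq:main}]
Consider a sequence of maximal commutative subalgebras $R\subseteq\End_\F(V)$ with $n=\dim V\to\infty$ and $m=o(n^2)$ generators. The fields may vary, and we take them algebraically closed. It suffices to prove that $\limsup\dim R/n^2\leq1/16$. Fix $0<\eps<1/16$.

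Suppose first that each $R$ is local, with maximal ideal $\mm$. Take $H\subseteq I$ from Lemma~\ref{lem:ideals}, and put $\rho=\dim H$. Then
\[
 \dim R\leq\rho+\eps n^2,\qquad\dim R/I^2=o(n^2).
\]
We will show that $\rho\leq(1/16+o(1))n^2$. For this we may assume that $\rho\geq\eps n^2$.

Define the submodules
\[
 V_0=HV,\qquad V_1=\{v\in V:Hv=0\}.
\]
From $IH=0$ and $H\subseteq I$ we get $IV\subseteq V_1$, $IV_0=0$, and $V_0\subseteq V_1$. Set
\[
 K=V_1+\mm V,\qquad D=\soc V_0,\qquad a=\dim V/K,\qquad b=\dim D .
\]
The ideal $H$ embeds in $\Hom_R(V/V_1,V_0)$. The module $V/V_1$ is generated by $a$ elements, and the dual of $V_0$ is generated by $b$ elements. A homomorphism is determined by its values on generators, and so is its transpose. Hence
\begin{equation}\label{eq:outer}
 \rho\leq a\dim V_0,\qquad\rho\leq b\dim V/V_1 .
\end{equation}
In particular, $a,b\geq\eps n$.

Both $V/K$ and $D$ are annihilated by $\mm$. Every element of $\Hom_\F(V/K,D)$ therefore commutes with $R$, and by maximality it belongs to $R$. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:three} now give
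\[
 \dim V_1/V_0\geq2\sqrt{ab}-o(n).
\]
Adding the dimensions of the three layers and using Formula \eqref{eq:outer}, we obtain
\begin{equation}\label{eq:amgm}
 n\geq\frac\rho a+\frac\rho b+2\sqrt{ab}-o(n)
 \geq\frac{2\rho}{\sqrt{ab}}+2\sqrt{ab}-o(n)
 \geq4\sqrt\rho-o(n).
\end{equation}
Letting $\eps\to0$ settles the local case.

In general, $R$ is a product of local algebras $R^{(j)}\subseteq\End_\F(V^{(j)})$, where $V=\bigoplus_jV^{(j)}$. Each factor is maximal commutative and is generated by $m$ elements. Write $n_j=\dim V^{(j)}$. The factors with $n_j\leq\eps n$ have total dimension at most $\sum n_j^2\leq\eps n^2$, the sum being over those factors. For the remaining factors $m=o(n_j^2)$, so the local case bounds their total dimension by $(1/16+o(1))n^2$. Again let $\eps\to0$.
\end{proof}

\begin{remark}
Maximality was used only to place the block $\Hom_\F(V/K,D)$ inside $R$. For local algebras, Formula \eqref{eq:main} therefore holds whenever $R$ contains $\Hom_\F(V/\mm V,\soc V)$.
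\end{remark}

\section{Optimality}\label{sec:examples}

For $p,q\geq1$, let
\[
 S_{p,q}=\F\cdot1\oplus\Hom_\F(\F^p,\F^q)\subseteq\End_\F(\F^p\oplus\F^q)
\]
be Schur's algebra. It has dimension $pq+1$ and is generated by $pq$ elements. An endomorphism commuting with it acts on $\F^q$ and on the quotient by $\F^q$ through a single scalar. So $S_{p,q}$ is its own centralizer. The centralizer of a tensor product of subalgebras is the tensor product of their centralizers. Hence all tensor powers of $S_{p,q}$ are maximal commutative.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:block}]
Write $a=p^2$ and $b=q^2$, so that $n=(p+q)^2$. The algebra $S_{p,q}\otimes S_{p,q}\subseteq M_n(\F)$ is generated by $2pq\leq n/2$ elements. It contains $\Hom_\F(\F^p,\F^q)^{\otimes2}$, which is a Schur block of type $(a,b)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
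For $n\geq4$, put $p=\lfloor\sqrt n/2\rfloor$ and $r=n-4p^2$. Let $J_r$ be the nilpotent Jordan block of size $r$, and take
\[
 R=(S_{p,p}\otimes S_{p,p})\times\F[J_r]\subseteq M_{4p^2}(\F)\times M_r(\F),
\]
omitting the second factor if $r=0$. A matrix commuting with $R$ preserves both summands, so $R$ is maximal commutative. It is generated by $2p^2$ elements of the first factor, by $J_r$, and by one idempotent. Its dimension is $(p^2+1)^2+r=n^2/16-O(n^{3/2})$.
\end{proof}

\section{Arbitrary commutative subalgebras}\label{sec:general}

\subsection{Upper bounds}
We may assume that $\F$ is infinite. Let $R\subseteq M_n(\F)$ be commutative and generated by $m$ elements, and take $\Sigma$ and $\theta$ from Lemma~\ref{lem:monomials}. For $X\subseteq\Sigma$, write $\theta(X)=\sum_{w\in X}\theta(w)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The sum of $\tau(w)^{-\sigma}$ over all monomials in $m$ variables is $\zeta(\sigma)^m$. H\"older's inequality and Formula \eqref{eq:divisors} give
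\[
 |\Sigma|\leq\Bigl(\sum_{w\in\Sigma}\tau(w)\Bigr)^{\sigma/(\sigma+1)}
 \Bigl(\sum_{w\in\Sigma}\tau(w)^{-\sigma}\Bigr)^{1/(\sigma+1)}
 \leq n^{2\sigma/(\sigma+1)}\zeta(\sigma)^{m/(\sigma+1)} .
\]
This is Formula \eqref{eq:zeta}.

For Formula \eqref{eq:general}, fix $\eps>0$ and let $n\geq1/\eps$. We may assume that $\rho:=|\Sigma|-\eps n^2$ is positive. Partition $\Sigma$ into
\[
 \Sigma_+=\{w:\theta(w)>\eps n\},\qquad
 \Sigma_-=\{w:\theta(w)<1/(\eps n)\},
\]
and the remaining set $\Sigma_0$. Since $\theta(\Sigma)\leq n$, we have $|\Sigma_+|\leq1/\eps$ and $|\Sigma_-|\geq\rho$. Every $w\in\Sigma_-$ satisfies $\theta(1)\theta(w)\geq1$. Hence $1\in\Sigma_+$, and
\begin{equation}\label{eq:ends}
 \theta(1)+\theta(\Sigma_-)\geq2\sqrt{\theta(1)\theta(\Sigma_-)}\geq2\sqrt\rho .
\end{equation}

Call $w\in\Sigma$ \emph{good} if $w=xv$, where $x$ is a variable, $v\ne x$, and neither $x$ nor $v$ lies in $\Sigma_+$. The inequality $\theta(x)\theta(v)\geq1$ then forces $x,v\in\Sigma_0$. A monomial that is not good is of one of three kinds.
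\begin{itemize}
\item It involves only variables in $\Sigma_+$. There are at most $2^{1/\eps}n$ of these, by Formula \eqref{eq:linear} applied to the subalgebra generated by those variables.
\item It is a variable times an element of $\Sigma_+$. There are at most $m/\eps$ of these.
\item It is the square of a variable. There are at most $m$ of these.
\end{itemize}
For large $n$, at least $\rho$ monomials are therefore good. Each gives two ordered pairs $(x,v)$ and $(v,x)$ in $\Sigma_0\times\Sigma_0$, so $\theta(\Sigma_0)^2\geq2\rho$. Together with Formula \eqref{eq:ends}, this yields $n\geq(2+\sqrt2)\sqrt\rho$. Since $(2+\sqrt2)^{-2}=3/2-\sqrt2$ and $\eps$ is arbitrary, Formula \eqref{eq:general} follows.
\end{proof}

\subsection{The range of the number of generators}
The function $f(m,n)$ is nondecreasing in both arguments, and $f(1,n)=n$. The algebras $S_{p,p}^{\otimes k}$ show that
\begin{equation}\label{eq:tensor}
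 f\bigl(kp^2,(2p)^k\bigr)\geq(p^2+1)^k .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(1) If $m=o(\log n)$, apply Formula \eqref{eq:linear}. Suppose instead that $m\geq c\log n$ along a subsequence, for some $c>0$. Let $k$ be the largest integer with $4k+1\leq m$ and $4^k\leq n$. Then $k$ is at least a positive constant times $\log n$. Put $r=\lfloor n/4^k\rfloor$. The algebra $S_{2,2}^{\otimes k}\otimes\F[J_r]$ has $4k+1$ generators, acts on a space of dimension at most $n$, and has dimension at least $(5/4)^kn/2$. This exceeds $n^{1+c'}$ for some $c'>0$ and all large $n$ in the subsequence.

(2) Suppose that $m/\log n\to\infty$. Fix $p$, and put $k=\lfloor\log n/\log2p\rfloor$. For large $n$ we have $kp^2\leq m$, so Formula \eqref{eq:tensor} gives
\[
 f(m,n)\geq p^{-2}\,n^{2\log p/\log2p}.
\]
The exponent tends to $2$ as $p\to\infty$. Suppose instead that $m\leq c\log n$ along a subsequence. Choose $\sigma$ with $c\log\zeta(\sigma)\leq1$. Then $\zeta(\sigma)^m\leq n$, and Formula \eqref{eq:zeta} gives $f(m,n)\leq n^{2-1/(\sigma+1)}$.

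(3) The lower bound is Formula \eqref{eq:tensor} with $p=\lfloor n^{1/k}/2\rfloor$. A monomial with fewer than $2^k$ divisors involves fewer than $k$ variables, with exponents below $2^k$. There are $O_k(m^{k-1})=o(n^2)$ such monomials. By Formula \eqref{eq:divisors}, at most $2^{-k}n^2$ elements of $\Sigma$ have $2^k$ or more divisors.
\end{proof}

\subsection{What remains open}
The lower bound $4^{-k}$ in Corollary~\ref{cor:range}(3) is attained by maximal commutative subalgebras when $n^{1/k}$ is an even integer. For $k=1$ the constant $4^{-k}$ is Schur's. For $k=2$, Theorem~\ref{thm:main} shows that it is exact among maximal commutative subalgebras. It is natural to expect that it is exact for every $k$ and for all commutative subalgebras, but we have not proved this.

Two obstacles remain. If the algebra is not maximal, the defect in Theorem~\ref{thm:three} can be of order $n^2$, and Lemma~\ref{lem:filling} then leaves an error of order $n$. For $k\geq3$, one would need the ranks of the Koszul differential between interior layers, whereas Formulas \eqref{eq:injective} and \eqref{eq:surjective} control only the first and the last.

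\begin{thebibliography}{99}

\bibitem{Bergman}
G. M. Bergman, \emph{Commuting matrices, and modules over Artinian local rings}, arXiv:1309.0053.

\bibitem{Bernstein}
I. N. Bernstein, \emph{All reductive $p$-adic groups are tame}, Funct. Anal. Appl. \textbf{8} (1974), 91--93.

\bibitem{Flanders}
H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Gerstenhaber}
M. Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem{Gustafson}
W. H. Gustafson, \emph{On maximal commutative algebras of linear transformations}, J. Algebra \textbf{42} (1976), 557--563.

\bibitem{Jacobson}
N. Jacobson, \emph{Schur's theorems on commutative matrices}, Bull. Amer. Math. Soc. \textbf{50} (1944), 431--436.

\bibitem{LO}
J. M. Landsberg and G. Ottaviani, \emph{New lower bounds for the border rank of matrix multiplication}, Theory Comput. \textbf{11} (2015), 285--298.

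\bibitem{LLSZ}
J. Li, C. Luo, X. Song, and Y. Zeng, \emph{Linear bounds and sharp exponential growth for commuting matrix algebra}, arXiv:2611.08135.

\bibitem{LSZ}
C. Luo, X. Song, and Y. Zeng, \emph{Linear bound for commuting matrix algebra II}, arXiv:2611.11550.

\bibitem{MT}
T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Schur}
I. Schur, \emph{Zur Theorie der vertauschbaren Matrizen}, J. Reine Angew. Math. \textbf{130} (1905), 66--76.

\bibitem{SW}
A. Scott and E. Wilmer, \emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem}, J. London Math. Soc. (2) \textbf{104} (2021), 1812--1839.

\bibitem{Strassen}
V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}
\end{document}
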